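\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\SB}{{\mathcal S}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Zt}{{\mathbb Z}/2}
\newcommand{\LG}{{\check G}}
\newcommand{\uc}{{\underline c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ve}{\operatorname{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On tensor categories attached to cells in extended Weyl groups}
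\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the truncated convolution category of every two-sided cell of
monodromic sheaves on the base affine space of a connected reductive group,
with no assumption on the center or on the cell. It is the category of
equivariant vector bundles on the square of a finite set, with the
associativity constraint changed by an explicit sign. This settles a conjecture
of Bezrukavnikov, Finkelberg and Ostrik: their description holds exactly when
the lengths of all involutions in the cell have the same parity, and it fails
for $Spin_7$. We deduce a description of the monoidal categories of character
sheaves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
G.~Lusztig \cite{Lt} attached a semisimple monoidal category to each two-sided
cell of a Weyl group. He predicted that it is the category $\Coh_\G(X\times X)$
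of vector bundles on the square of a finite set, equivariant under the finite
group $\G$ of the cell. Bezrukavnikov, Finkelberg and Ostrik
\cite[Theorem 4]{BFO} proved this for all cells but the three exceptional ones
in types $E_7$ and $E_8$. For those, Ostrik \cite{O} showed that the
associativity constraint must be twisted.

The paper \cite{BFO} treats, more generally, sheaves on the base affine space of
a reductive group $G$ with monodromy $\zeta\in\LG$. Its Theorem 4 assumes that
the component group $W^0_\zeta$ of the centralizer of $\zeta$ is trivial. In
general, Conjecture 1 of {\em loc.\ cit.} asserts that the category
$\C_\zeta^\uc$ of a nonexceptional cell $\uc$ is
$\Fun_\G({\bf X}\times W_\zeta^0,{\bf X}\times W_\zeta^0)$, where $\bf X$ is a
finite $\G$-set of centrally extended points. Lusztig and Yun \cite{LY} have
since expressed $\C_\zeta^\uc$ in terms of a disconnected endoscopic group. What
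remains is to compute the action of its component group on the cell categories,
and this is the subject of the present note.

\subsection{}
Our main result, Theorem~\ref{main}, applies to every connected reductive $G$,
every $\zeta$, and every two-sided cell $\uc$ in the stabilizer of $\zeta$ in
the finite Weyl group. It gives a monoidal equivalence
$$\C_\zeta^\uc\simeq\Coh^\chi_\G(Y\times Y),\qquad Y=X\times W^0_\zeta .$$
Here $X$ is an ordinary finite $\G$-set, and the superscript is a twist of the
associativity constraint determined by an explicit character $\chi:\G\to\Zt$.
The twist can be undone without reference to $\G$. Put $\eps(x)=\ell(x)-a(x)$,
where $\ell$ is the length for the root system of the centralizer. If the
associativity constraint of $\C_\zeta^\uc$ on the simple objects $x,y,z$ is
multiplied by $(-1)^{\eps(x)\eps(y)\eps(z)}$, the result is
$\Coh_\G(Y\times Y)$.

In particular the conjecture always holds for the based rings, and central
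extensions are never needed. For the categories, it holds if and only if $\eps$
is even on all involutions of $\uc$. Corollary~\ref{list} lists the almost
simple groups for which it fails. The smallest is $Spin_7$, and this example
also shows that Theorem 3(b) of \cite{BFO} needs a correction
(see~\ref{spin7}). We do not use that statement.

Theorem~\ref{main} is deduced from Theorem~\ref{general}, which describes the
cell categories of a Weyl group extended by an arbitrary finite group of
automorphisms of its Dynkin diagram. Cells in affine Weyl groups are not
considered here.

\subsection{}
The main step is Proposition~\ref{sign}: the associativity constraint on an
invertible object $x$ of order two is $(-1)^{\eps(x)}$. We derive it from the
relative Hodge--Riemann relations of Elias and Williamson \cite{EW2}, who used
the Lefschetz operator to prove rigidity of the cell categories. For ordinary
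Weyl groups, the connection between exceptional cells and the parity of
involutions was observed by Lusztig \cite{L17}. The results of \cite{BFO} and
\cite{O} for $\zeta=1$ are used as an input.

\section{Twisted convolution categories}

\subsection{Gradings}
In this section all categories are multi-fusion categories over $\BC$, and all
equivalences are monoidal; see \cite{EGNO} for the standard facts. A
{\em component category} of $\A$ is a fusion category $e\A e$, where $e$ is a
simple summand of the unit.

Suppose that $\A$ is graded by a finite group $B$, and let $\omega$ be a
normalized 3-cocycle on $B$ with values in $\BC^*$. We write $\A^\omega$ for
$\A$ with the associativity constraint multiplied by $\omega$ of the degrees.
Cohomologous cocycles give equivalent categories. Let
$\omega_0(a,b,c)=(-1)^{abc}$ be the nontrivial cocycle on $\Zt$. If $\delta$ is
a $\Zt$-grading, the twist by $\omega_0$ is denoted by $\A^\delta$.

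Two $\Zt$-gradings $\delta,\delta'$ are called {\em similar} if there is a
$\Zt$-valued function $f$ on the simple summands of the unit such that
$\delta'(Z)-\delta(Z)=f(e)+f(e')$ for all simple $Z\in e\A e'$.

\begin{Lem}\label{similar}
(a) If $\delta$ and $\delta'$ are similar, then $\A^\delta\simeq\A^{\delta'}$.

(b) If $\A$ is indecomposable and $\delta,\delta'$ agree on one component
category, then they are similar.
\end{Lem}

\begin{proof}
(a) By means of $\delta$, the category is graded by the groupoid whose objects
are the simple summands of the unit and all of whose Hom sets are $\Zt$. The
two gradings come from two functors from this groupoid to $\Zt$, and $f$ is an
isomorphism between them. So the two pullbacks of $\omega_0$ are cohomologous.

(b) Let the grading $\delta'-\delta$ vanish on $e\A e$. For simple
$M,M'\in e\A e'$ the object $M\otimes M'^*\in e\A e$ is nonzero. Hence
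$\delta'-\delta$ has a constant value $f(e')$ on $e\A e'$. For simple
$Z\in e'\A e''$ the required formula follows from $M\otimes Z\neq0$.
\end{proof}

\begin{Lem}\label{corner}
Let $\D$ be graded by a finite group $O$, with indecomposable neutral part
$\C$, and let $e$ be a simple summand of the unit. If there is an $O$-graded
equivalence $e\D e\simeq e\C e\boxtimes\Ve_O^\omega$, then there is an
$O$-graded equivalence $\D\simeq\C\boxtimes\Ve_O^\omega$.
\end{Lem}

\begin{proof}
We may assume that the given equivalence is the identity on $e\C e$. Choose
$M\in\C e$ with $e'\otimes M\ne0$ for all simple summands $e'$ of the unit, and
consider the algebra $A=M^*\otimes M\in e\C e$. Then
$M\otimes_AM^*\simeq{\bf 1}$, so $Z\mapsto M^*\otimes Z\otimes M$ is a graded
equivalence between $\D$ and the category of $A$-bimodules in $e\D e$. The same
holds for $\C\boxtimes\Ve_O^\omega$, with the same algebra $A$.
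\end{proof}

\subsection{Objects of order two}
Let $x$ be an object of a fusion category and
$\phi:{\bf 1}\to x\otimes x$ an isomorphism. Define $\nu(x)$ by the equality
$$\phi\otimes1=\nu(x)\,(1\otimes\phi)$$
of morphisms $x\to x\otimes x\otimes x$, with the constraints suppressed. This
number does not depend on $\phi$ and equals $\pm1$. In $\Ve_E^\omega$ we have
$\nu(x)=\omega(x,x,x)$. The next lemma is known, see \cite{Ma}.

\begin{Lem}\label{elem}
If $E=(\Zt)^n$, a class $[\omega]\in H^3(E,\BC^*)$ is determined by the
function $x\mapsto\omega(x,x,x)$.
\end{Lem}

\begin{proof}
Products of the cocycles $(-1)^{x_iy_jz_k}$ yield all the functions
$(-1)^{P(x)}$, where $P$ is a polynomial function of degree at most 3 with
$P(0)=0$. There are $2^{n+\binom n2+\binom n3}$ of them. By the K\"unneth
formula this is the order of $H^3(E,\BC^*)$.
\end{proof}

\subsection{The square of a finite set}\label{square}
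If a finite group $\Omega$ acts on $\A$, the crossed product $\A\rtimes\Omega$
is $\bigoplus_{g\in\Omega}\A g$, with $Zg\otimes Z'g'=(Z\otimes g(Z'))gg'$.
If $H\rtimes\Omega$ is a finite group acting on a finite set $X$, then
\begin{equation}\label{crossed}
\Coh_H(X\times X)\rtimes\Omega\simeq
\Coh_{H\rtimes\Omega}\big((X\times\Omega)\times(X\times\Omega)\big),
\end{equation}
where the action on $X\times\Omega$ is diagonal. Indeed, send $Zg$ to the
equivariant extension of the sheaf $Z$ placed on
$(X\times\{1\})\times(X\times\{g\})$.

Now let $Y$ be a nonempty finite $\G$-set, $\psi:\G\to B$ a homomorphism of
finite groups, and $p:Y\to B$ a map with $p(gy)=\psi(g)p(y)$. Giving $(y,y')$
the degree $p(y)^{-1}p(y')$ defines a $B$-grading of $\Coh_\G(Y\times Y)$. Thus
we have a category $\Coh_\G(Y\times Y)^\omega$ for each cocycle $\omega$ on
$B$. Its Drinfeld center is given by
\begin{equation}\label{center}
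Z\big(\Coh_\G(Y\times Y)^\omega\big)\simeq Z(\Ve_\G^{\psi^*\omega}).
\end{equation}
To see this, adjoin to $Y$ a free orbit $\G$ with $p=\psi$ on it. Both
$\Coh_\G(Y\times Y)^\omega$ and $\Ve_\G^{\psi^*\omega}$ are cut out of the
resulting indecomposable category by summands of the unit, so they are Morita
equivalent.

When $\psi$ is a character $\chi:\G\to\Zt$ and $\omega=\omega_0$, we write
$\Coh^\chi_\G(Y\times Y)$ and $\Ve_\G^\chi$. Here $p$ exists if $\chi$ vanishes
on all the stabilizers. Its choice is immaterial by Lemma~\ref{similar}(a).

\begin{Lem}\label{double}
The simple objects of $Z(\Ve_\G^\chi)$ are indexed by the conjugacy classes of
pairs $(g,\rho)$, where $\rho$ is an irreducible character of the centralizer
of $g\in\G$. Take the spherical structure with positive dimensions, and regard
$\chi(g)$ as $0$ or $1$. Then the twists are
$\theta_{(g,\rho)}=i^{\chi(g)}\rho(g)/\rho(1)$, and the $S$-matrix is that of
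$Z(\Ve_\G)$ with the entries multiplied by $(-1)^{\chi(g)\chi(g')}$. Moreover
\begin{equation}\label{gauss}
\sum_{(g,\rho)}\theta_{(g,\rho)}^2\dim(g,\rho)^2
=|\G|\sum_{g\in\G,\ g^2=1}(-1)^{\chi(g)}.
\end{equation}
\end{Lem}

\begin{proof}
Let $\mathcal E$ be $\Ve_{\Zt}^{\omega_0}$ with the braiding $i^{ab}$,
$a,b\in\{0,1\}$. Multiply the half-braiding of an object of degree $a$ with an
object of degree $b$ by $i^{ab}$. By the hexagon axioms of $\mathcal E$, this
turns half-braidings for $\Ve_\G$ bijectively into half-braidings for
$\Ve_\G^\chi$. It identifies $Z(\Ve_\G^\chi)$ with the braided subcategory of
$Z(\Ve_\G)\boxtimes\mathcal E$ spanned by the products of objects of equal
degrees. This gives the simple objects, the twists and the $S$-matrix.

If $K$ is the class of $g$, then $\dim(g,\rho)=|K|\rho(1)$. So $K$ contributes
$(-1)^{\chi(g)}|K|^2\sum_\rho\rho(1)\rho(g^2)$ to the left side of
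\eqref{gauss}. The last sum is $|\G|/|K|$ if $g^2=1$, and zero otherwise.
\end{proof}

\section{The sign of an involution}

\subsection{Soergel bimodules}\label{soergel}
Let $\Phi$ be a reduced root system in a real vector space $V$, which it need
not span. Let $\Delta$ be a set of simple roots and $W$ the Weyl group. Let
$\Omega$ be a finite group acting linearly on $V$, preserving $\Delta$ and
normalizing $W$. Extend the length $\ell$ and Lusztig's function $a$ to
$W\rtimes\Omega$ by $\ell(wg)=\ell(w)$ and $a(wg)=a(w)$. The two-sided cells
of $W\rtimes\Omega$ are the sets $\uc=\Omega c\Omega$, where $c$ is a two-sided
cell of $W$. We write $z<\uc$ if $z\le_{LR}\uc$ and $z\notin\uc$; the longest
element $w_0$ is minimal. An {\em involution} is any $x$ with $x^2=1$.

Put $R=\Sym V$, with $V$ in degree 2. For $g\in\Omega$ let $R_g$ be $R$ with
the left action twisted by $g^{-1}$. Let $\SB$ be the crossed product of the
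category of Soergel bimodules with $\Omega$. Its indecomposable objects are the
shifts $B_x(j)$ of the bimodules $B_{wg}=B_w\otimes_RR_g$. We omit the sign
$\otimes_R$ between objects and put $\Hom^j(M,N)=\Hom(M,N(j))$. The following
facts come from \cite{So}, \cite{EW1} and \cite[Chapters 14, 15, 18]{L03}, and
pass at once from $W$ to $W\rtimes\Omega$.

\begin{enumerate}
\item[(S1)] $\Hom^j(B_x,B_y)=0$ for $j\le0$, except that $\End^0(B_x)=\BR$.
The dual of $B_x$ is $B_{x^{-1}}$.
\item[(S2)] If $B_z(j)$ is a summand of $B_xB_y$, then $|j|\le a(z)$ and
$j\equiv\ell(x)+\ell(y)+\ell(z)\pmod 2$.
\item[(S3)] $\Hom^j(R,B_z)=0$ for $j\le a(z)$, except that for a distinguished
involution $d$ the space $\Hom^{a(d)}(R,B_d)$ is a line. We fix a generator
$\iota_d$.
\item[(S4)] For $y\in\uc$ there is exactly one distinguished involution
$d\in\uc$ such that $B_d(a(d))$ is a summand of $B_yB_{y^{-1}}$, and its
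multiplicity is one.
\end{enumerate}

\subsection{Truncated convolution}\label{trunc}
Fix $\uc$ and put $a=a(\uc)$. Consider the additive subcategory of $\SB$
generated by the $B_z(j)$ with $z<\uc$, or with $z\in\uc$ and $j\ge a$. By (S2)
it is closed under products, and the generators with $z<\uc$ or $j>a$ span an
ideal in it. The quotient is Lusztig's category $\C^\uc$; for this form of the
definition see also \cite[\S3]{Im}. It is semisimple, with simple objects
$B_x(a)$, $x\in\uc$. We denote these by $x$, and the product by $\bullet$. The
Grothendieck ring is the asymptotic ring $J_\uc$, and the unit is the sum of
the distinguished involutions in $\uc$. By (S2),
$$\eps(x)=\ell(x)-a\pmod 2$$
is a $\Zt$-grading of $\C^\uc$.

We will need the unit constraints explicitly. Write $\equiv$ for equality of
morphisms of $\SB$ modulo those factoring through sums of $B_z(j)$, $z<\uc$.
For $y\in\uc$ let $\gamma:R\to B_yB_{y^{-1}}$ be a coevaluation. By (S2)--(S4),
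\begin{equation}\label{coev}
\gamma\equiv f\iota_d\quad\text{for some } f\in\Hom^{-a}(B_d,B_yB_{y^{-1}}).
\end{equation}
The duality axioms now show that $\iota_d\otimes1:y\to d\bullet y$ and
$1\otimes\iota_d:y^{-1}\to y^{-1}\bullet d$ have left inverses in $\C^\uc$.
Their targets are simple, so they are isomorphisms. They obviously satisfy the
triangle axiom, and we take them as the unit constraints.

\subsection{Hodge--Riemann relations}
Each $B_w$, $w\in W$, carries its intersection form, a nondegenerate symmetric
$R$-valued form with $\langle rb,b'\rangle=\langle b,rb'\rangle$ and
$\langle br,b'\rangle=\langle b,b'\rangle r$. On $R_g$ we put
$\langle1,1\rangle=1$, and on a product we put
$$\langle b_1\otimes b_2,b_1'\otimes b_2'\rangle
=\langle\langle b_1,b_1'\rangle b_2,b_2'\rangle,$$
as in \cite[\S2]{EW2}. Taking adjoints $f\mapsto f^*$ preserves degrees and
commutes with tensor products. Let $\varrho\in V$ be the half sum of the
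positive roots. Let $\eta$ be the endomorphism
$b\otimes b'\mapsto b\varrho\otimes b'$ of a product of two bimodules. We use
the following case of \cite[Theorem 3.3]{EW2}.

\begin{enumerate}
\item[(HR)] Let $y,z,w\in\uc$, and let $f\in\Hom^{-a}(B_w,B_yB_z)$,
$f\not\equiv0$. Then the real number $f^*\eta^af\in\End^0(B_w)$ is nonzero and
has the sign $(-1)^{(\ell(y)+\ell(z)-\ell(w)-a)/2}$.
\end{enumerate}

Indeed, $f$ defines a nonzero vector of degree $-a$ in the multiplicity space
of $B_w$ in $B_yB_z$. This vector is primitive by (S2), and $f^*\eta^af$ is the
value of the Lefschetz form on it. The theorem is stated in \cite{EW2} for
elements of $W$. It extends to $W\rtimes\Omega$ because any $g\in\Omega$
permutes the simple roots. Thus $g$ fixes $\varrho$, and the forms on
$R_gB_wR_{g^{-1}}\simeq B_{gwg^{-1}}$ agree up to a positive factor.

\begin{Lem}\label{zigzag}
Let $x$ be an involution and $0\ne\gamma\in\Hom^0(R,B_xB_x)$. Then the real
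number $s=(1\otimes\gamma^*)(\gamma\otimes1)\in\End^0(B_x)$ is positive.
\end{Lem}

\begin{proof}
By (S1), $\gamma$ and $\gamma^*$ are nonzero multiples of the coevaluation and
the evaluation. So $s\neq0$.

Let $K$ be the fraction field of $R$. Then $B_x\otimes_RK$ is the orthogonal sum
of the subspaces $M_y=\{m: rm=m\,y^{-1}(r)\text{ for all }r\in R\}$, $y\in Wx$,
and $M_x$ is a line. Let $b$ span $M_x$, and put $\beta=\langle b,b\rangle$.
The element $\gamma(1)$ lies in $\bigoplus_yM_y\otimes M_{y^{-1}}$. Let
$(b\otimes b)\alpha$, with $\alpha\in K$, be its component for $y=x$. Then
$\gamma^*(b\otimes b)=x(\beta)\beta\alpha$, and $\gamma^*$ kills
$M_{y^{-1}}\otimes M_x$ for $y\ne x$. Since
$(b\otimes b)\alpha\otimes b=(b\otimes b\otimes b)x(\alpha)$, we get
$$s=\alpha\beta\cdot x(\alpha\beta).$$
Write $\alpha\beta=P/Q$ with coprime $P,Q\in R$. From $P\,x(P)=sQ\,x(Q)$ we see
that $P$ divides $x(Q)$ and $Q$ divides $x(P)$. Hence $x(Q)=tP$ and $Q=t\,x(P)$
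for some $t\in\BR^*$, and $s=t^{-2}>0$.
\end{proof}

\begin{Prop}\label{sign}
Let $x\in\uc$ be an involution such that $x\bullet x\simeq d$, a distinguished
involution. Then $\nu(x)=(-1)^{\eps(x)}$.
\end{Prop}

\begin{proof}
Choose $\gamma$ and $f$ as in \eqref{coev} with $y=x$, and let $s>0$ be as in
Lemma~\ref{zigzag}. Put
$$m=(1\otimes\gamma^*)(f\otimes1)\in\Hom^{-a}(B_dB_x,B_x).$$
Then $m(\iota_d\otimes1)\equiv s$ and $m^*=(f^*\otimes1)(1\otimes\gamma)$. In
particular $f\not\equiv0$ and $m^*\not\equiv0$. By (HR), the numbers
$h=f^*\eta^af$ and $h'=m\eta^am^*$ are nonzero, with the signs
$$(-1)^{(2\ell(x)-\ell(d)-a)/2}\quad\text{and}\quad(-1)^{(\ell(d)-a)/2}.$$
So $hh'$ has the sign $(-1)^{\eps(x)}$.

Since $h\ne0$, the map $\eta^af$ is an isomorphism $d\to x\bullet x$ in
$\C^\uc$. Put $u=\eta^af\iota_d\equiv\eta^a\gamma$. In view of the unit
constraints of \ref{trunc}, the definition of $\nu(x)$ says that
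$$u\otimes1=\nu(x)(1\otimes u):\ x\to x\bullet x\bullet x.$$
Compose both sides with $m(f^*\otimes1):x\bullet x\bullet x\to x$. On the left
we get
$$m(f^*\eta^af\otimes1)(\iota_d\otimes1)\equiv hs.$$
On the right, as $f^*$ is a map of right $R$-modules, we get $\nu(x)$ times
$$m(f^*\otimes1)(1\otimes\eta^a)(1\otimes\gamma)
=m\eta^a(f^*\otimes1)(1\otimes\gamma)=h'.$$
Thus $hs=\nu(x)h'$. Comparing signs proves the proposition.
\end{proof}

From now on the scalars in $\C^\uc$ are extended to $\BC$.

\section{Cells in irreducible Weyl groups}

\subsection{Known results}\label{known}
In this section $\Phi$ is irreducible and spans $V$, $c$ is a two-sided cell of
$W$, and $O$ is the stabilizer of $c$ in the automorphism group of
$(\Phi,\Delta)$. The category of the cell $cO\subset W\rtimes O$ is
$\C^c\rtimes O$. Lusztig's group $\G_c$ (see \cite[Chapter 4]{L84}) is an
elementary abelian 2-group or one of $S_3,S_4,S_5$. The following is known.

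\begin{enumerate}
\item[(K1)] If $c$ is not exceptional, then
$\C^c\simeq\Coh_{\G_c}(X_c\times X_c)$ for a finite $\G_c$-set $X_c$, and some
component category is equivalent to $\Rep(\G_c)$. See \cite[Theorem 4]{BFO} and
the proofs of Theorems 3(a) and 4 there.
\item[(K2)] If $c$ is exceptional, then $\G_c=\Zt$ and
$\C^c\simeq\Coh^{\rm id}_{\G_c}(X_c\times X_c)$ for a free $\G_c$-set $X_c$.
See \cite[Theorem 1.1]{O}.
\end{enumerate}

For a distinguished involution $d\in c$ put $\C_d=d\bullet\C^c\bullet d$. If
$\G_c$ is abelian in (K1), then every $\C_d$ is equivalent to
$\Rep(\G_c)\simeq\Ve_{\G_c}$, since every subgroup of $\G_c$ is a direct
factor. Note also that
\begin{equation}\label{epszero}
\eps\text{ vanishes on }\C_d\text{ whenever }\C_d\simeq\Rep(\G_c).
\end{equation}
For abelian $\G_c$ this follows from Proposition~\ref{sign}. Otherwise $\G_c$
has trivial center, so $\Rep(\G_c)$ has no nontrivial grading.

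\subsection{Odd cells}\label{oddcells}
We call $c$ {\em odd} or {\em even} according to the parity of
$$n(c)=\ell(w_0)-a(c)+a(w_0c).$$
The cells $c$ and $w_0c$ have the same parity. Let $\mathcal H$ be the Hecke
algebra of $W$ over $\BQ(v)$, with $(T_s+1)(T_s-v^2)=0$. We recall three facts.

First, $T_{w_0}^2$ acts by $v^{2n(c)}$ on the representations in the family of
$c$ \cite[5.12]{L84}. Second, outside the exceptional families the character
values on the $T_w$ lie in $\BQ(v^2)$ \cite[9.3]{GP}. Third, if $\sigma$ is a
diagram automorphism of order two in type $D_n$, then
$\mathcal H\rtimes\langle\sigma\rangle$ is the Hecke algebra of type $B_n$ with
parameters $v^2$ and $1$, and all its character values on the standard basis
lie in $\BQ(v^2)$ \cite[10.1, 10.4]{GP}.

\begin{Lem}\label{odd}
The odd cells are the following:

(a) in type $A_{m-1}$, the cells of those partitions of $m$ whose 2-core has
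size congruent to $2$ or $3$ modulo $4$;

(b) in type $E_6$, the cells of the two representations of dimension $64$;

(c) the three exceptional cells.

In cases (a) and (b) we have $\G_c=1$ and $O=\Zt$. In case (c) we have
$\G_c=\Zt$ and $O=1$.
\end{Lem}

\begin{proof}
Outside types $A$ and $E_6$, the element $T_{w_0}^2$ has a central square root,
namely $T_{w_0}$ or, in type $D_{2k+1}$, $T_{w_0}\sigma$. For a nonexceptional
family its eigenvalues lie in $\BQ(v^2)$, so $c$ is even.

The values of $a$ are listed in \cite[Chapter 4]{L84}. For the exceptional
cells, $\ell(w_0)$ and $\{a(c),a(w_0c)\}$ are $63,\{11,11\}$ or
$120,\{11,26\}$. In type $E_6$ we have $\ell(w_0)=36$, and the pairs are
$\{0,36\}$, $\{1,25\}$, $\{2,20\}$, $\{3,15\}$, $\{4,13\}$, $\{5,11\}$,
$\{6,10\}$, $\{6,12\}$, $\{7,7\}$. Only $\{4,13\}$ has an odd sum, which
gives (b).

For a partition $\lambda$ of $m$ we have
$n(c)\equiv\binom m2+\sum_{(i,j)\in\lambda}(i+j)\pmod2$. Removing a domino
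changes both terms by odd numbers. For a 2-core the second term is even, by
symmetry. This gives (a).
\end{proof}

In particular, $A_{m-1}$ has an odd cell exactly when $m=3$ or $m\ge5$.

\begin{Lem}\label{sigma}
Let $\sigma\in O$ have order two, and suppose that $\C_d\simeq\Rep(\G_c)$. Put
$\C_{d,\sigma}=d\bullet\C^c\sigma\bullet d$.

(a) All simple objects of $\C_d\oplus\C_{d,\sigma}$ are self-dual.

(b) The category $\C_{d,\sigma}$ contains an invertible object.

(c) On $\C_{d,\sigma}$ we have $\eps=0$ if $c$ is even, and $\eps=1$ if $c$ is
odd.
\end{Lem}

\begin{proof}
(a) Let $b_x=[B_x]$ be the Kazhdan--Lusztig basis, with structure constants
$h_{x,y,z}$. Let $J$ be the asymptotic algebra of $W$ over $\BQ$. Lusztig's
homomorphism
$$\varphi(b_x)=\sum_{d'\text{ distinguished}}\ \sum_{a(z)=a(d')}h_{x,d',z}\,t_z$$
gives isomorphisms $\mathcal H\simeq J\otimes\BQ(v)$ and $\BQ[W]\simeq J$, see
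\cite[Chapters 18, 20]{L03}. It commutes with $\sigma$, so it extends to the
crossed products.

The group $W\rtimes\langle\sigma\rangle$ is $W\times\Zt$ in types $A$ and
$E_6$, and it is a Weyl group of type $B_n$ in type $D_n$. So it is split over
$\BQ$. The only irreducible representations of $W$ moved by $\sigma$ are the
degenerate ones in type $D_{2k}$, and each of them is a family by itself. As
$\sigma(c)=c$, every simple $J_c$-module has exactly two extensions to
$J_c\rtimes\langle\sigma\rangle$.

It follows that the rational Grothendieck ring of $\C_d\oplus\C_{d,\sigma}$ is
$\prod_L\End(t_dL)$, the product being over all these extensions $L$. As
$K(\C_d)$ is commutative, $\dim t_dL\le1$. So the ring is $\BQ^{2r}$, where $r$
is the number of simple objects of $\C_d$. Duality permutes its primitive
idempotents. For $\xi\neq0$ we have $\xi\xi^*\ne0$, because the coefficient of
$t_d$ is a sum of squares. Hence duality fixes each primitive idempotent, and
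it is the identity.

(b) By the above, $\C_{d,\sigma}$ has $r$ simple objects. The sum of the squares
of their Frobenius--Perron dimensions is the same as for $\C_d$, that is,
$|\G_c|$. If $\G_c$ is abelian, then $r=|\G_c|$ and all of them are invertible.

Otherwise $W$ has type $E_6$ and $\G_c=S_3$. Multiplication by the sign
representation has trace $1$ on $K(\C_d)$. Each character of $K(\C_d)$ has two
extensions, so the trace on the whole ring is $2$. Thus the sign representation
fixes one simple object of $\C_{d,\sigma}$ and exchanges the other two. Let $x$
be one of these two. Then $x\bullet x^*$ does not contain the sign
representation, so its dimension is $1+2k$ with $k\ge0$. From $2(1+2k)<6$ we get
$k=0$, and $x$ is invertible.

(c) Let $x\in\C_{d,\sigma}$ be invertible. By \eqref{epszero}, $\eps$ has the
constant value $\eps(x)$ on $\C_{d,\sigma}=\C_d\bullet x$. Take $L$ with
$t_dL\neq0$, and let $L'$ be its twist by the automorphism
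$t_z\mapsto(-1)^{\ell(z)-a(z)}t_z$. A simple module with $t_dL\ne0$ is
determined by the module $t_dL$, and $t_x$ acts on this line by $\pm1$. So $L$
and $L'$ have the same restriction to $J_c$, and $L\simeq L'$ if and only if
$\eps(x)=0$.

By (S2) we have $h_{y,d',z}(-v)=(-1)^{\ell(y)+\ell(z)-a(z)}h_{y,d',z}(v)$ for
the terms occurring in $\varphi(b_y)$. The automorphism $v\mapsto-v$,
$T_y\mapsto T_y$ sends $b_y$ to $(-1)^{\ell(y)}b_y$. Hence the character values
of $\mathcal H\rtimes\langle\sigma\rangle$ on the standard basis for $L'$ are
obtained from those for $L$ by $v\mapsto-v$.

In type $D$ this gives $L\simeq L'$ by \ref{oddcells}, and $c$ is even. In
types $A$ and $E_6$ the element $T_{w_0}\sigma$ is central, and it acts on the
two extensions of $L|_{J_c}$ by opposite scalars $\pm v^n$, with
$n\equiv n(c)\pmod 2$. So $L\simeq L'$ if and only if $c$ is even.
\end{proof}

\subsection{The crossed product}

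\begin{Prop}\label{irred}
There is an $O$-graded equivalence
$$\C^c\rtimes O\simeq
\big(\Coh_{\G_c}(X_c\times X_c)\boxtimes\Ve_O\big)^\delta .$$
Here $\delta=0$ if $c$ is even; $\delta$ is the grading by $O=\Zt$ if $c$ is
odd and not exceptional; and $\delta$ is the grading in (K2) if $c$ is
exceptional. Under this equivalence $\eps$ is similar to $\delta$.
\end{Prop}

\begin{proof}
Let $O=1$. Then the equivalence is (K1) or (K2). The gradings $\eps$ and
$\delta$ agree on a component category, by \eqref{epszero} in the first case
and by Proposition~\ref{sign} in the second. So Lemma~\ref{similar}(b) applies.

Let $O\ne1$, so that $c$ is not exceptional. Choose $d$ with
$\C_d\simeq\Rep(\G_c)$, and put $\D_d=d\bullet(\C^c\rtimes O)\bullet d$. The
group $O$ is generated by elements of order two. So $\eps=\delta$ on $\D_d$ by
\eqref{epszero} and Lemma~\ref{sigma}(c). By Lemmas~\ref{similar}(b)
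and~\ref{corner}, it remains to find a graded equivalence
$\D_d\simeq\C_d\boxtimes\Ve_O^\delta$. There are three cases.

Suppose first that $|O|=2$ and $\G_c$ is abelian. By Lemma~\ref{sigma}(b) we
have $\D_d=\Ve_E^\omega$ for a group $E$, and by Lemma~\ref{sigma}(a) this is an
elementary abelian 2-group. Write $E=E_0\times O$, where $E_0$ consists of the
objects of $\C_d$. By Proposition~\ref{sign} and Lemma~\ref{elem}, $\omega$ is
cohomologous to $\eps^*\omega_0=\delta^*\omega_0$, as required.

Next suppose that $O=\{1,\sigma\}$ and $\G_c=S_3$. Take an invertible
$x\in\C_{d,\sigma}$. It is self-dual, so $x\bullet x\simeq d$. By
Proposition~\ref{sign}, the objects $d,x$ span a copy of $\Ve_O^\delta$. The
category $\Rep(S_3)$ has a unique fiber functor, since all subgroups of $S_3$
have trivial Schur multiplier. Also, $S_3$ has trivial center and no outer
automorphisms. Hence every monoidal autoequivalence of $\Rep(S_3)$ is uniquely
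isomorphic to the identity. Applying this to conjugation by $x$, we see that
$x$ has a unique half-braiding with $\C_d$. The same is true of $d$, so an
isomorphism $x\bullet x\simeq d$ respects the half-braidings. The product is
therefore a monoidal functor $\C_d\boxtimes\Ve_O^\delta\to\D_d$. It is bijective
on simple objects, hence an equivalence.

Finally suppose that $|O|>2$, so that $\Phi$ has type $D_4$. Triality permutes
the six cells of cardinality $9$ without fixed points. The other cells have
cardinality $1$, $16$ or $104$, and for them $O=S_3$ and $|\G_c|\le2$. Since
$3$ does not divide $|c|$, an element $\tau\in O$ of order three fixes an
element of $c$. So it fixes the distinguished involution of its left cell, which
we take as $d$.

By Lemma~\ref{sigma}(b) we have $\D_d=\Ve_E^\omega$, where $E$ is an extension
of $S_3$ by a group $E_0$ of order at most two. By the argument of the first
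case, the Sylow 2-subgroups of $E$ are elementary abelian, and $[\omega]$ is
trivial on them because $c$ is even. In particular the central extension splits
over a Sylow 2-subgroup of $S_3$, so $E=E_0\times S_3$. The objects
$d,d\tau,d\tau^2$ span the crossed product of $\Ve$ with $\langle\tau\rangle$.
Any group action on the monoidal category $\Ve$ is trivial, so $[\omega]$ is
trivial on the Sylow 3-subgroup as well. Hence $[\omega]$ is trivial.
\end{proof}

\section{Cells in extended Weyl groups}

\subsection{The group and the cocycle}\label{data}
We return to the setting of \ref{soergel}, with $\uc=\Omega c\Omega$. Let
$\Omega_c$ be the stabilizer of $c$ in $\Omega$. Let $\Phi_i$ be the irreducible
components of $\Phi$, so that $c=\prod c_i$, and let $O_i,\G_{c_i},X_{c_i}$ be
as in \ref{known}. We call $\Phi_i$ odd or exceptional if $c_i$ is so.

For each isomorphism class of triples $(\Phi_i,\Delta_i,c_i)$, identify its
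members with a single model. The stabilizer of $c$ in the automorphism group of
$(\Phi,\Delta)$ becomes $\widetilde\Omega=(\prod O_i)\rtimes\Sigma$, where
$\Sigma$ consists of the permutations of the components that preserve the
isomorphism classes. The group $\Omega_c$ maps to $\widetilde\Omega$. Through
$\Sigma$ it permutes the factors of $\G_c=\prod\G_{c_i}$ and of
$X=\prod X_{c_i}$. Put
$$\G=\G_c\rtimes\Omega_c,\qquad Y=X\times\Omega .$$
The group $\G$ acts on $Y$ diagonally, the action on $\Omega$ being by left
translations through $\Omega_c$.

Let $I$ be the set of odd components, and let $B_I=(\Zt)^I\rtimes S_I$, where
$S_I$ is the symmetric group of $I$. For $i\in I$ we have
$\G_{c_i}\times O_i=\Zt$ by Lemma~\ref{odd}. Forgetting the even components
therefore gives a homomorphism
$$\psi:\G\to\Big(\prod(\G_{c_i}\times O_i)\Big)\rtimes\Sigma\to B_I.$$
Let $\omega_I$ be the associativity cocycle of
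$(\Ve_{\Zt}^{\omega_0})^{\boxtimes I}\rtimes S_I$, that is,
$$\omega_I(e\pi,e'\pi',e''\pi'')
=(-1)^{\sum_{i\in I}e_i\,(\pi e')_i\,(\pi\pi'e'')_i}.$$

For each exceptional model choose an equivariant map $X_{c_i}\to\G_{c_i}=\Zt$.
Let $p_0:X\to(\Zt)^I$ have these maps as its exceptional coordinates, and zero
as its other coordinates. Choose a set $T$ of representatives for
$\Omega_c\backslash\Omega$, and define $p:Y\to B_I$ by
$$p(x,gt)=p_0(x)\psi(g),\qquad g\in\Omega_c,\ t\in T.$$
Then $p(gy)=\psi(g)p(y)$ for all $g\in\G$, so \ref{square} applies.

\begin{Thm}\label{general}
For any $\Phi$, $\Omega$ and $\uc$ there is a monoidal equivalence
$$\C^\uc\simeq\Coh_\G(Y\times Y)^{\omega_I}.$$
Under it, $\eps$ is similar to the $\Zt$-grading induced by the homomorphism
$B_I\to\Zt$, $e\pi\mapsto\sum e_i$.
\end{Thm}

\begin{proof}
We have $R=\Sym(V^W)\otimes\bigotimes_i\Sym(\BR\Phi_i)$. The external product
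$(M_i)\mapsto\Sym(V^W)\otimes\bigotimes_iM_i$ of Soergel bimodules is monoidal
and commutes with $\Omega_c$. It sends $(B_{w_i}(a(c_i)))$ to $B_w(a(c))$. So
it induces an equivalence $\boxtimes_i\C^{c_i}\simeq\C^c$ which is equivariant
for $\Omega_c$, acting on the left side through $\widetilde\Omega$.

Now
$$(\boxtimes_i\C^{c_i})\rtimes\widetilde\Omega
=\big(\boxtimes_i(\C^{c_i}\rtimes O_i)\big)\rtimes\Sigma.$$
Apply Proposition~\ref{irred} to each factor, using one equivalence for each
model. The product of these equivalences commutes with $\Sigma$. In a crossed
product, the associativity constraint on $Z\pi,Z'\pi',Z''\pi''$ is the one on
$Z,\pi(Z'),\pi\pi'(Z'')$. Hence the twists by the gradings $\delta_i$ combine
to the twist by $\omega_I$, where $(\boxtimes Z_i)\pi$ has degree
$(\delta_i(Z_i))_{i\in I}\cdot\pi|_I$.

We obtain a $\widetilde\Omega$-graded equivalence with
$(\Coh_{\G_c}(X\times X)\rtimes\widetilde\Omega)^{\omega_I}$, where
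$\widetilde\Omega$ acts through $\Sigma$. Pull it back along
$\Omega_c\to\widetilde\Omega$ and apply \eqref{crossed}. This gives
$$\C^c\rtimes\Omega_c\simeq\Coh_\G(Y_0\times Y_0)^{\omega_I},
\qquad Y_0=X\times\Omega_c.$$
A sheaf on the orbit of $((x,1),(x',g))$ has degree
$p_0(x)^{-1}p_0(x')\psi(g)$, in agreement with the definition of $p$.

Every element of $\uc$ is uniquely of the form $t^{-1}zt'$ with $t,t'\in T$ and
$z\in c\Omega_c$. The truncated product of objects from different cells of $W$
is zero. So the functors $Z\mapsto R_{t^{-1}}ZR_{t'}$ give an equivalence
$(\C^c\rtimes\Omega_c)\boxtimes\Coh(T\times T)\simeq\C^\uc$. Since
$Y=Y_0\times T$, the first assertion follows.

For the second, let $f_i$ be functions realizing the similarities of
Proposition~\ref{irred}, one for each model. Their sum is $\Sigma$-invariant,
and it realizes the required similarity.
\end{proof}

\subsection{Remark}
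In general $\psi^*\omega_I$ is not cohomologous to the pullback of $\omega_0$
by a character. Let $\Phi$ have type $A_2\times A_2$, let $c$ be the product of
the middle cells, and let $\Omega=\G$ be generated by a diagram automorphism $g$
of order four. Then $\prod_{j=0}^3\psi^*\omega_I(g,g^j,g)=-1$, so the class is
nontrivial. But $\omega_0$ becomes a coboundary on $\BZ/4$, as noted in
\cite[3.2]{BFO}. We show next that for connected reductive groups one character
is enough.

\section{Monodromic sheaves}

\subsection{Endoscopy}\label{endo}
Let $G$ be a connected reductive group over an algebraic closure of a finite
field, with base affine space $G/U$. Identify $\overline{\BQ}_l$ with $\BC$.
Let $\zeta$ be an element of the dual torus whose order is finite and prime to
the characteristic. Its stabilizer in the Weyl group of $G$ is
$W\rtimes\Omega$. Here $W$ is the Weyl group of the identity component of the
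centralizer $\LG_\zeta$, and $\Omega\simeq\pi_0(\LG_\zeta)$ is the subgroup
preserving its positive roots. In the notation of \cite{BFO}, $W=W_f^\zeta$ and
$\Omega=W^0_\zeta$. We are in the setting of \ref{soergel}, with $V$ the real
span of the weight lattice of $G$. The length $\ell$ is that of $W$.

Consider the monoidal category of semisimple complexes on $U\backslash G/U$
which are equivariant with monodromy $\zeta$ for both actions of the torus. By
a theorem of Lusztig and Yun, it is equivalent to the category of semisimple
Borel-biequivariant complexes on an endoscopic group with Weyl group $W$ and
component group $\Omega$. We use this theorem in its corrected form, in which
no cocycle on $\Omega$ appears; see \cite[\S10]{LY} and the corrigendum.
Equivariant cohomology then identifies the category with $\SB\otimes\BC$, taking
$IC_x[j]$ to $B_x(j)$; see \cite[Corollary 7.8, Theorem 7.9]{LY}.

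Consequently the category $\C_\zeta^\uc$ of \cite[\S5]{BFO} is $\C^\uc$. The
group $\G$ of \ref{data} is the group attached to $\uc$ in \cite[\S17]{L86},
which is the one appearing in the conjecture.

\subsection{The character $\chi$}
Say that $g\in\Omega_c$ {\em reverses} a component of $\Phi$ if it maps this
component to itself by a nontrivial diagram automorphism.

Recall the description of centralizers by extended Dynkin diagrams, see
\cite[\S3]{Bo}. If $\LG$ is almost simple, we may conjugate $\zeta$ to
$\exp(2\pi i\mu)$ with $\mu$ in the closed fundamental alcove. The diagram of
$W$ is the proper subdiagram of the extended diagram of $\LG$ formed by the
walls through $\mu$. The group $\Omega$ is the stabilizer of $\mu$ in
$\pi_1(\LG)$, which acts by symmetries of the alcove. For general $G$, the
group $\Omega$ embeds in the product of these stabilizers for the simple
factors of the adjoint group of $\LG$. In particular $\Omega$ is abelian.

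\begin{Lem}\label{affine}
Suppose that $g\in\Omega_c$ reverses an odd component. Then the corresponding
simple factor of $\LG$ has type $C_n$, $D_n$ with $n\geq5$, or $E_7$. The
element $g$ exchanges the two ends of the extended diagram, and the component
contains the midpoint of this diagram. In types $C_n$ and $D_n$ the component
has type $A_{m-1}$, with $m\le n$ and $m\equiv n\pmod2$.
\end{Lem}

\begin{proof}
In type $A$ the element $g$ rotates a cycle, and a nontrivial rotation
preserves no proper arc. In types $G_2,F_4,E_6,E_8$ the symmetries have odd
order. In types $B$ and $D$, an element preserving each fork can reverse only a
component of type $D_k$, $k\ge3$. Such a component has no odd cells by
Lemma~\ref{odd}. In type $D_4$ every element is of this kind, for a suitable
choice of the forks.

The remaining elements exchange the ends of the extended diagram of type $C_n$,
$D_n$ or $E_7$. A component reversed by such an element meets both halves of
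the tree, so it contains the midpoint. In types $C_n$ and $D_n$, a proper
connected symmetric subdiagram is a path with $n-1$, $n-3,\dots$ vertices.
\end{proof}

The midpoint is fixed by all symmetries, so a reversed odd component is stable
under $\Omega_c$. So is an exceptional component, since a simple factor has at
most one component of type $E_7$ or $E_8$. We can therefore define a
homomorphism $\chi:\G\to\Zt$ as follows:
\begin{itemize}
\item on $\G_c$, it is the sum of the projections to the groups
$\G_{c_i}=\Zt$ of the exceptional components;
\item for $g\in\Omega_c$, $\chi(g)$ is the number of odd components reversed
by $g$, modulo 2.
\end{itemize}

\begin{Thm}\label{main}
Let $G$ and $\zeta$ be as in \ref{endo}, and let $\uc$ be any two-sided cell.
Put $Y=X\times W^0_\zeta$, with $X$ as in \ref{data}.

(a) There are monoidal equivalences
$$\C_\zeta^\uc\simeq\Coh^\chi_\G(Y\times Y),\qquad
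(\C_\zeta^\uc)^\eps\simeq\Coh_\G(Y\times Y).$$
In particular $K(\C_\zeta^\uc)\simeq K_\G(Y\times Y)$ as based rings.

(b) The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\C_\zeta^\uc\simeq\Coh_\G(Y\times Y)$;
\item[(ii)] $\C_\zeta^\uc\simeq\Fun_\G({\bf Y},{\bf Y})$ for some finite
$\G$-set $\bf Y$ of centrally extended points, that is, $\C_\zeta^\uc$ is dual
to $\Rep(\G)$ with respect to a module category;
\item[(iii)] $\chi$ vanishes on all involutions of $\G$;
\item[(iv)] $\ell(x)\equiv a(\uc)\pmod2$ for all involutions $x\in\uc$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) Let $I_0\subset I$ be the set of odd components stable under $\Omega_c$. A
component in $I\setminus I_0$ is not exceptional, and its stabilizer acts on it
trivially. So along its orbit the identifications in \ref{data} can be chosen
to commute with $\Omega_c$. Then $\psi$ and $p$ take values in the subgroup
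$(\Zt)^{I_0}\times S_{I\setminus I_0}$ of $B_I$.

On this subgroup, $\omega_I$ is the product of the pullbacks of $\omega_0$ by
the coordinates $e_i$, $i\in I_0$. By Lemma~\ref{elem} it is cohomologous to
the pullback of $\omega_0$ by $\sum e_i$. The composition of $\psi$ with
$\sum e_i$ is $\chi$. Thus Theorem~\ref{general} gives the first equivalence,
and shows that $\eps$ is similar to the grading that defines
$\Coh^\chi_\G(Y\times Y)$. Since $\omega_0^2=1$, the second equivalence follows
from Lemma~\ref{similar}(a).

(b) Clearly (i) implies (ii). Assume (ii). By \eqref{center} and the Morita
invariance of the center, $Z(\Ve_\G^\chi)\simeq Z(\Ve_\G)$ as braided
categories. Such an equivalence preserves the spherical structures with
positive dimensions, hence the left side of \eqref{gauss}. This gives (iii).

Assume (iii). Then there is no exceptional component, so $\chi$ factors through
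$\Omega_c$. Decompose this abelian group into cyclic factors of prime power
order. As $\chi$ vanishes on the factors of order two, it lifts to a
homomorphism $\Omega_c\to\BZ/4$. The stabilizers of the points of $Y$ lie in
$\G_c$, so the grading of $\Coh_\G(Y\times Y)$ lifts to $\BZ/4$ too. The
pullback of $\omega_0$ to $\BZ/4$ is a coboundary, whence (i).

It remains to compare (iii) and (iv). The involutions of $\uc$ are the
self-dual simple objects. These lie in component categories, where similar
gradings agree. A self-dual simple object is supported on the orbit of a pair
$(y,y')$ whose members are exchanged by some $g\in\G$, and its degree is
$\chi(g)$. Since $g^2$ fixes $y$, the image $\bar g$ of $g$ in $\Omega_c$ is an
involution. Under (iii) we get $\chi(g)=\chi(\bar g)=0$, which is (iv).
Conversely, let $g\in\G$ be an involution with $\chi(g)=1$. The structure sheaf
of the orbit of any pair $(y,gy)$ is a self-dual simple object of degree $1$, so
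(iv) fails.
\end{proof}

\subsection{Example}\label{spin7}
Let $G=Spin_7$, in odd characteristic, and let $\zeta\in\LG=PSp_6$ be the image
of $\operatorname{diag}(i,i,i,-i,-i,-i)$. Then $W=\langle s,t\rangle$ has type
$A_2$, and $\Omega=\{1,\sigma\}$ exchanges $s$ and $t$. For $c=\{s,t,st,ts\}$
we have $a=1$ and $\G=\Omega$. The component category at $s$ has two simple
objects, $s$ and $x=st\sigma$. Since $\ell(x)=2$, we have $\nu(x)=-1$. So this
category is $\Ve_{\Zt}^{\omega_0}$, which is not Morita equivalent to the
representation category of any finite group.

The cell is not exceptional and the map $\G\to W^0_\zeta$ is injective. Hence
this is a counterexample both to Conjecture 1 and to Theorem 3(b) of
\cite{BFO}. The proof of the latter identifies a component category with the
category spanned by elements of length zero. This is valid when $\Omega_c$
fixes a left cell in $c$, but here $\sigma$ exchanges the two left cells.

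\subsection{Almost simple groups}

\begin{Cor}\label{list}
Let $G$ be almost simple, in odd characteristic. Conjecture 1 of \cite{BFO}
fails for some $\zeta$ and some nonexceptional cell if and only if $G$ is one
of the following:

(a) $Spin_N$, where $N=7$, or $N\ge11$ and $N\not\equiv2\pmod4$;

(b) a half-spin group of type $D_{2k}$, $k\ge3$;

(c) the simply connected group of type $E_7$.

For all other $G$ it holds, with no centrally extended points.
\end{Cor}

\begin{proof}
By Lemma~\ref{affine}, an element of $\Omega_c$ reverses at most one odd
component. So by Theorem~\ref{main} the conjecture fails exactly when some
$g\in\Omega_c$ of order two reverses an odd component. Then $g\in\pi_1(\LG)$
exchanges the ends of the extended diagram.

In type $C_n$ this forces $G=Spin_{2n+1}$. In type $D_n$ such an element has
order four if $n$ is odd, so $n$ is even and $G$ is a spin or half-spin group.
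In both cases there must be $m\le n$ of the same parity as $n$, with $m=3$ or
$m\ge5$. That is, $n=3$ or $n\ge5$. In type $E_7$ the group $\LG$ must be
adjoint. So $G$ is on the list.

Conversely, let $G$ be on the list, and let $g\in\pi_1(\LG)$ exchange the ends.
It exchanges the vertex $0$ of the alcove with a minuscule coweight $\varpi$ of
$\LG$. Take $\mu=\varpi/2$, so that $\zeta=\varpi(-1)$ has order two. Then $W$
has type $A_{n-1}$ or $E_6$, and $g$ reverses its diagram and fixes all its
two-sided cells. There is an odd cell by Lemma~\ref{odd}.
\end{proof}

\section{Applications to character sheaves}

\subsection{}
Let $\mathcal{CS}_\zeta^\uc(G)$ be the semisimple category of character sheaves
on $G$ with central character $\zeta$ belonging to the cell $\uc$. Lusztig
\cite{L16} defined truncated convolution on it. He proved that it is monoidally
equivalent to the Drinfeld center of the cell category in which the monodromy
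runs over the whole Weyl group orbit of $\zeta$; see also \cite[\S11]{LY}. This
multi-fusion category is indecomposable, and $\C_\zeta^\uc$ is cut out of it by
a summand of the unit. So $\mathcal{CS}_\zeta^\uc(G)\simeq Z(\C_\zeta^\uc)$.
Theorem~\ref{main}, together with \eqref{center} and \eqref{gauss}, now gives
the following.

\begin{Cor}
For every connected reductive $G$, every $\zeta$ and every $\uc$ there is a
monoidal equivalence
$$\mathcal{CS}_\zeta^\uc(G)\simeq Z(\Ve_\G^\chi).$$
With the braiding of the center, this is the untwisted double $Z(\Ve_\G)$ if and
only if the conditions of Theorem~\ref{main}(b) hold.
\end{Cor}

By Lemma~\ref{double}, the character sheaves in $\uc$ are always indexed by the
classes of pairs $(g,\rho)$, as in Lusztig's classification. So the failure of
the conjecture cannot be detected by counting them. It appears in the twists,
which acquire the factor $i^{\chi(g)}$, and in the $S$-matrix, which differs
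from the nonabelian Fourier matrix of $\G$ by the signs
$(-1)^{\chi(g)\chi(g')}$. We have not compared the resulting labels of the
individual character sheaves with Lusztig's.

\begin{thebibliography}{EGNO}

\bibitem[BFO]{BFO} R.~Bezrukavnikov, M.~Finkelberg, V.~Ostrik, {\em On tensor
categories attached to cells in affine Weyl groups, III}, Israel J. Math.
{\bf 170} (2009), 207--234; arXiv:math/0605628.

\bibitem[Bo]{Bo} C.~Bonnaf\'e, {\em Quasi-isolated elements in reductive
groups}, Comm. Algebra {\bf 33} (2005), 2315--2337.

\bibitem[EW1]{EW1} B.~Elias, G.~Williamson, {\em The Hodge theory of Soergel
bimodules}, Ann. of Math. {\bf 180} (2014), 1089--1136.

\bibitem[EW2]{EW2} B.~Elias, G.~Williamson, {\em Relative hard Lefschetz for
Soergel bimodules}, J. Eur. Math. Soc. {\bf 23} (2021), 2549--2581;
arXiv:1607.03271.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, {\em Tensor
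categories}, Math. Surveys and Monographs {\bf 205}, AMS, 2015.

\bibitem[GP]{GP} M.~Geck, G.~Pfeiffer, {\em Characters of finite Coxeter groups
and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Im]{Im} N.~Imai, {\em Derived and truncated Hecke categories of
Langlands dual groups}, arXiv:2612.41033.

\bibitem[L1]{L84} G.~Lusztig, {\em Characters of reductive groups over a finite
field}, Ann. of Math. Studies {\bf 107}, Princeton University Press, 1984.

\bibitem[L2]{L86} G.~Lusztig, {\em Character sheaves IV}, Adv. Math. {\bf 59}
(1986), 1--63.

\bibitem[L3]{Lt} G.~Lusztig, {\em Cells in affine Weyl groups and tensor
categories}, Adv. Math. {\bf 129} (1997), 85--98.

\bibitem[L4]{L03} G.~Lusztig, {\em Hecke algebras with unequal parameters}, CRM
Monograph Series {\bf 18}, AMS, 2003.

\bibitem[L5]{L16} G.~Lusztig, {\em Non-unipotent character sheaves as a
categorical centre}, Bull. Inst. Math. Acad. Sinica (N.S.) {\bf 11} (2016),
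603--731.

\bibitem[L6]{L17} G.~Lusztig, {\em Exceptional representations of Weyl groups},
J. Algebra {\bf 475} (2017), 14--20.

\bibitem[LY]{LY} G.~Lusztig, Z.~Yun, {\em Endoscopy for Hecke categories,
character sheaves and representations}, Forum Math. Pi {\bf 8} (2020), e12;
Corrigendum, {\bf 9} (2021), e11; revised version, arXiv:1904.01176.

\bibitem[Ma]{Ma} G.~Mason, {\em Reed--Muller codes, the fourth cohomology group
of a finite group, and the $\beta$-invariant}, J. Algebra {\bf 312} (2007),
218--227.

\bibitem[O]{O} V.~Ostrik, {\em Tensor categories attached to exceptional cells
in Weyl groups}, Int. Math. Res. Not. (2014), no.~16, 4521--4533;
arXiv:1108.3060.

\bibitem[So]{So} W.~Soergel, {\em Kazhdan--Lusztig-Polynome und unzerlegbare
Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu {\bf 6} (2007),
501--525.

\end{thebibliography}

\end{document}
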